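\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dv}{div}

\title[Two-valued blow-ups and codimension 1 dissipation]{Two-valued blow-ups and codimension 1 dissipation in the incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31 - 35D30 - 28A75.}
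\keywords{Incompressible Euler - Dissipation measure - Blow-up - Rectifiable sets.}

\begin{document}

\begin{abstract}
We study the dissipation measure $D$ of bounded weak solutions to the incompressible Euler equations. De Rosa, Inversi and Nesi proved that $D$ vanishes on countably $\Hd$-rectifiable space-time sets, provided that the velocity and the pressure have traces. We give a short proof of this theorem, which needs no traces of the pressure. The blow-up of the velocity takes only two values, and on two values the Euler nonlinearity is affine. Hence the limiting pressure is harmonic and the blow-up conserves energy. Differentiation of measures does the rest. Neither the theory of normal traces nor the Rankine--Hugoniot relations are used. The argument also shows that $D$ never charges the jump set of the velocity.
\end{abstract}

\maketitle

\section{Introduction}

Fix an open set $\Omega\subset\R^d$ and a time $T>0$. This note concerns distributional solutions of the incompressible Euler equations
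\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_t u+\dv(u\otimes u)+\nabla p=f\\
\dv u=0
\end{array}\right.\qquad\text{in } Q:=\Omega\times(0,T).
\end{equation}
Only interior properties matter here. Accordingly, $L^\infty_{x,t}$ and $L^1_{x,t}$ stand for $L^\infty_\loc(Q)$ and $L^1_\loc(Q)$, and Radon measures are only required to be finite on compact sets. For $u,p\in L^\infty_{x,t}$ and $f\in L^1_{x,t}$, the Duchon--Robert distribution $D$ \cite{DR00} is the defect in the local energy balance
\begin{equation}\label{balance}
\dv_{x,t}V(u,p)=-D+f\cdot u,\qquad\text{where}\quad V(u,p):=\left(\left(\frac{|u|^2}{2}+p\right)u,\ \frac{|u|^2}{2}\right).
\end{equation}

As predicted by Onsager \cite{O49}, energy is conserved above the regularity exponent $1/3$ \cite{E94,CET94,DR00} and need not be conserved below it \cite{Is18}. A jump across a hypersurface lies exactly at this threshold in the $L^3$-based Besov scale. Compressible shocks dissipate energy, whereas Shvydkoy \cite{Shv09} showed that regular vortex sheets do not. De Rosa, Inversi and Nesi \cite[Theorem 1.3]{DIN} extended his result to all countably $\Hd$-rectifiable space-time sets, assuming that $D$ is a measure and that both $u$ and $p$ have traces. We give a simpler proof of their theorem, in the following stronger form.

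\begin{theorem}\label{T:main}
Let $u,p\in L^\infty_{x,t}$ solve \eqref{E} with $f\in L^1_{x,t}$, and let $D$ be a Radon measure. If $u$ has bilateral traces on Lipschitz space-time hypersurfaces (Definition \ref{D:traces}), then $\abs{D}(\Sigma)=0$ for every countably $\Hd$-rectifiable set $\Sigma\subset Q$.
\end{theorem}

The proof in \cite{DIN} rests on three results about bounded fields with measure divergence: their divergence vanishes on $\Hd$-negligible sets \cite{Sil05}; on a hypersurface it equals the jump of the distributional normal traces \cite{ACM05}; and these agree with the pointwise normal traces when the latter exist \cite{CDIN24}. The resulting jump relations for mass, momentum and energy are then compared on three separate portions of the hypersurface. The later versions for inhomogeneous fluids \cite{IV24} and compressible fluids \cite{Inv26} use the same theory of traces.

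None of these steps appears below. We show that \emph{a bounded entire solution whose velocity takes two values conserves energy} (Lemma \ref{L:two}), and we apply this to blow-ups. The only outside ingredients are two textbook theorems on the differentiation of measures and Liouville's theorem. The normal to $\Sigma$ does not enter the computation, so there are no cases to distinguish. The pressure is only required to converge weakly, so its traces are not needed.

The proof also gives a statement with no hypothesis on traces. Denote by $J_u$ the set of space-time approximate jump points of $u$ (see Section \ref{S:traces}).

\begin{corollary}\label{C:jump}
Let $u,p\in L^\infty_{x,t}$ solve \eqref{E} with $f\in L^1_{x,t}$, and let $D$ be a Radon measure. Then $\abs{D}(J_u)=0$.
\end{corollary}

\begin{remark}
Energy conservation for velocities of special bounded deformation \cite[Corollary 1.4]{DIN} uses the traces of $p$ only through \cite[Theorem 1.3]{DIN}. That assumption can therefore be dropped there too. For bounded velocities in $L^1_tBV_x$ and in $L^1_tBD_x$, it is already known that $D\equiv0$ with no such assumption, by \cite{DI24} and \cite{Inv25} respectively. Those results require bounds on derivatives of $u$ and do not imply Theorem \ref{T:main}.
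\end{remark}

\begin{remark}
Blowing up a defect measure is a standard method for conservation laws, see for instance \cite{DOW03}. For the Euler equations, Inversi \cite{Inv25} used spatial blow-ups of $u$, and the mean of its one-sided limits, to compute the limit of the Constantin--E--Titi commutator. Here we blow up the equation itself, in space-time. The idea that incompressibility keeps the pressure from jumping comes from \cite{Shv09,DIN}. Lemma \ref{L:flux} is a routine density argument which, for $\Hd$-negligible sets, reproves the result of \cite{Sil05} recalled above. The contribution of this note is to replace the analysis of traces with Lemma \ref{L:two}.
\end{remark}

\subsection{Heuristic of Theorem \ref{T:main}}
Near a typical point of $\Sigma$, the velocity looks like a field with two values $a$ and $b$. An observer moving with velocity $\frac{a+b}{2}$ sees a field $U$ with values $\pm\frac{a-b}{2}$. Quadratic expressions ignore the sign, so $U\otimes U$ and $|U|^2$ are constant. The momentum equation reduces to $\partial_tU+\nabla P=0$. Thus $P$ is harmonic and, being bounded, constant in space. The energy density is then constant, and the energy flux is $U$ times a function of time. Since $\dv U=0$, nothing is dissipated. This last step fails for a Burgers shock: in the frame of the shock the energy flux is again a constant multiple of the velocity, but the velocity has non-zero divergence.

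\section{Tools}

Points of $\R^{d+1}=\R^d\times\R$ are denoted by $y$ and $z$. We write $B_r(y)$ for the open space-time ball and set $B_r:=B_r(0)$. Without a subscript, $\nabla$, $\dv$ and $\Delta$ act on the space variables.

\subsection{Traces and blow-ups}\label{S:traces}
A Lipschitz hypersurface is a set which is locally, up to a rotation of $\R^{d+1}$, the graph of a Lipschitz function of $d$ variables. A set is countably $\Hd$-rectifiable if it is contained in the union of an $\Hd$-negligible set and countably many Lipschitz hypersurfaces. We use the same notion of trace as \cite{DIN}.

\begin{definition}\label{D:traces}
Let $\Gamma\subset Q$ be a Lipschitz hypersurface with unit normal $n$, and let $B_r^\pm(y)$ be the half-balls $\{z\in B_r(y):\pm(z-y)\cdot n(y)\ge0\}$. The field $u$ has bilateral traces on $\Gamma$ if there are functions $u^\pm:\Gamma\to\R^d$ such that, for each sequence $r_j\to0$,
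\[
\lim_{j\to\infty}\fint_{B^\pm_{r_j}(y)}\abs{u(z)-u^\pm(y)}dz=0\qquad\text{for $\Hd$-a.e. } y\in\Gamma.
\]
\end{definition}

Choose $r_j=2^{-j}$. Every radius is within a factor $2$ of a dyadic one, so the averages vanish as $r\to0$, for $\Hd$-a.e. $y\in\Gamma$. After rescaling, this says that
\begin{equation}\label{blowup}
u(y+r\,\cdot)\to U\quad\text{in } L^1_\loc(\R^{d+1})\text{ as } r\to0,\qquad\text{where $U$ takes at most two values.}
\end{equation}
Namely, $U=u^\pm(y)$ on the half-space $\{\pm z\cdot n(y)>0\}$. Property \eqref{blowup} is all that we will use. The jump set $J_u$ consists of the points $y\in Q$ at which \eqref{blowup} holds with $U$ equal to two distinct constants on the two sides of a hyperplane through the origin.

\subsection{Densities of measures}
For a non-negative Radon measure $\nu$ on $Q$, consider the Borel function
\[
\Theta(\nu,y):=\limsup_{r\to0}r^{-d}\,\nu(B_r(y)).
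\]
We need the following two classical facts.

\emph{Besicovitch differentiation} \cite[Theorem 2.22]{AFP00}. If $\mu$ is a signed Radon measure, then
\begin{equation}\label{besicovitch}
\sigma(y):=\lim_{r\to0}\frac{\mu(B_r(y))}{\abs{\mu}(B_r(y))}\quad\text{exists and equals $1$ or $-1$, for $\abs{\mu}$-a.e. } y.
\end{equation}

\emph{Comparison with $\Hd$} \cite[Theorem 2.56]{AFP00}. There is $C=C(d)$ such that, for every Borel set $A\subset Q$ and every $s\in(0,\infty)$,
\begin{align}
\Theta(\nu,\cdot)\le s\ \text{ on } A\quad&\Longrightarrow\quad\nu(A)\le Cs\,\Hd(A),\label{upper}\\
\Theta(\nu,\cdot)\ge s\ \text{ on } A\quad&\Longrightarrow\quad s\,\Hd(A)\le C\nu(A).\label{lower}
\end{align}

Fix a radial, radially non-increasing $\varphi\in C_c^\infty(B_1;[0,1])$ with $\varphi=1$ on $B_{1/2}$. This single test function detects whether a divergence charges a set of finite $\Hd$ measure.

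\begin{lemma}\label{L:flux}
Let $W\in L^\infty_\loc(Q;\R^{d+1})$ be such that $\mu:=\dv_{x,t}W$ is a Radon measure, and set
\[
F_r(y):=\int W(y+rz)\cdot\nabla_{x,t}\varphi(z)\,dz.
\]
Let $E\subset Q$ be a Borel set with $\Hd(E)<\infty$. If $F_r(y)\to0$ as $r\to0$ for $\Hd$-a.e. $y\in E$, then $\abs{\mu}(E)=0$.
\end{lemma}

\begin{proof}
Let $y$ satisfy \eqref{besicovitch}, so that $\sigma(y)\mu(B_\rho(y))\ge\frac12\abs{\mu}(B_\rho(y))$ for all small $\rho$. For $s\in(0,1)$, the set $\{\varphi>s\}$ is a ball $B_{\rho(s)}$ with $\frac12\le\rho(s)\le1$. Thus, for small $r$, the layer cake formula gives
\[
r^d\abs{F_r(y)}=\abs{\int\varphi\left(\frac{z-y}{r}\right)d\mu(z)}=\abs{\int_0^1\mu\big(B_{r\rho(s)}(y)\big)\,ds}\ge\frac12\abs{\mu}(B_{r/2}(y)).
\]
Since $W$ is locally bounded, we obtain
\begin{equation}\label{density}
\Theta(\abs{\mu},y)\le2^{d+1}\limsup_{r\to0}\abs{F_r(y)}<\infty\qquad\text{for $\abs{\mu}$-a.e. } y.
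\end{equation}
Let $N\subset E$ be an $\Hd$-negligible Borel set such that $F_r\to0$ on $E\setminus N$. By \eqref{upper}, each set $N\cap\{\Theta(\abs{\mu},\cdot)\le k\}$, $k\in\mathbb N$, is $\abs{\mu}$-negligible. Hence $\abs{\mu}(N)=0$ by \eqref{density}. On $E\setminus N$, \eqref{density} gives $\Theta(\abs{\mu},\cdot)=0$ outside a $\abs{\mu}$-negligible set. Letting $s\to0$ in \eqref{upper}, we get $\abs{\mu}(E\setminus N)=0$.
\end{proof}

\section{Two-valued solutions and codimension 1 sets}

We first treat the solutions that will arise as blow-ups.

\begin{lemma}\label{L:two}
Let $U,P\in L^\infty(\R^{d+1})$ solve \eqref{E} in $\R^{d+1}$ with $f=0$. If $U\in\{a,b\}$ almost everywhere, for some $a,b\in\R^d$, then $\dv_{x,t}V(U,P)=0$.
\end{lemma}

\begin{proof}
Set $c:=\frac{a+b}{2}$. Since $U-c=\pm\frac{a-b}{2}$, the matrix $(U-c)\otimes(U-c)$ is constant. Expanding it, and then taking the trace, we find
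\begin{equation}\label{affine}
U\otimes U=U\otimes c+c\otimes U+\text{const},\qquad\frac{|U|^2}{2}=c\cdot U+\text{const}.
\end{equation}
The divergence of the momentum equation and the first identity give
\[
-\Delta P=\dv\dv(U\otimes U)=2\,c\cdot\nabla\dv U=0.
\]
By Liouville's theorem, applied to the space-time mollifications of $P$, the pressure depends on time only. In particular $\nabla P=0$ and $\dv(PU)=0$. The second identity in \eqref{affine} and $\dv U=0$ now yield
\[
\dv_{x,t}V(U,P)=\partial_t(c\cdot U)+\dv\big((c\cdot U)U\big)=c\cdot\big(\partial_tU+\dv(U\otimes U)\big)=-c\cdot\nabla P=0.\qedhere
\]
\end{proof}

Both results of the introduction are special cases of the next proposition.

\begin{proposition}\label{P:main}
Let $u,p\in L^\infty_{x,t}$ solve \eqref{E} with $f\in L^1_{x,t}$, and let $D$ be a Radon measure. Let $E\subset Q$ be a Borel set with $\Hd(E)<\infty$. If \eqref{blowup} holds at $\Hd$-a.e. $y\in E$, then $\abs{D}(E)=0$.
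\end{proposition}

\begin{proof}
The set $E$ is Lebesgue negligible. Applying \eqref{lower} to $\nu=\abs{f}dz$, we see that
\begin{equation}\label{force}
\lim_{r\to0}r^{-d}\int_{B_r(y)}\abs{f}dz=0\qquad\text{for $\Hd$-a.e. } y\in E.
\end{equation}
Fix $y\in E$ at which \eqref{blowup} and \eqref{force} hold, and a ball $B_{r_0}(y)$ compactly contained in $Q$. Define
\[
u_r(z):=u(y+rz),\qquad p_r(z):=p(y+rz),\qquad f_r(z):=rf(y+rz)\qquad\text{for } z\in B_{r_0/r},
\]
and extend these functions by zero. They solve \eqref{E} in $B_{r_0/r}$, and $u_r,p_r$ are bounded in $L^\infty(\R^{d+1})$ uniformly in $r$. As $r\to0$, we have $u_r\to U$ in $L^1_\loc$ by \eqref{blowup}, and $\norm{f_r}_{L^1(B_R)}\le r^{-d}\int_{B_{Rr}(y)}\abs{f}\to0$ for every $R$ by \eqref{force}.

Any sequence of radii tending to zero has a subsequence $r_j$ along which $p_{r_j}$ converges weakly-$*$ in $L^\infty(\R^{d+1})$ to some $P$. The velocities converge strongly, and the pressure enters \eqref{E} and $V$ linearly. Hence $(U,P)$ solves \eqref{E} in $\R^{d+1}$ with zero force, and $V(u_{r_j},p_{r_j})\to V(U,P)$ in the sense of distributions. With the notation of Lemma \ref{L:flux} for $W=V(u,p)$, Lemma \ref{L:two} gives
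\[
\lim_{j\to\infty}F_{r_j}(y)=\lim_{j\to\infty}\int V(u_{r_j},p_{r_j})\cdot\nabla_{x,t}\varphi\,dz=\int V(U,P)\cdot\nabla_{x,t}\varphi\,dz=0.
\]
The original sequence was arbitrary, so $F_r(y)\to0$ as $r\to0$. By Lemma \ref{L:flux} and \eqref{balance}, the measure $\abs{-D+f\cdot u}$ vanishes on $E$. Since $E$ is Lebesgue negligible, $\abs{D}(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The set $\Sigma$ is covered by an $\Hd$-negligible Borel set and countably many compact pieces of Lipschitz graphs in $Q$. Each of these sets has finite $\Hd$ measure. Property \eqref{blowup} holds $\Hd$-a.e. on each of them: vacuously on the first, and by Section \ref{S:traces} on the others. By Proposition \ref{P:main}, they are all $\abs{D}$-negligible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:jump}]
The jump set of any locally integrable function on an open subset of $\R^{d+1}$ is Borel \cite[Proposition 3.69]{AFP00} and countably $\Hd$-rectifiable \cite{DN21}. So $J_u$ is a countable union of Borel sets of finite $\Hd$ measure. Since \eqref{blowup} holds at every point of $J_u$, Proposition \ref{P:main} applies to each of them.
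\end{proof}

\begin{remark}
The traces of the velocity cannot be dropped from Theorem \ref{T:main}, even if those of the pressure are retained. Let $d\ge2$ and let $B\subset\R^d$ be a ball. De Lellis and Sz\'ekelyhidi \cite[Proposition 3.3 of the arXiv version]{DS10} obtain from the zero subsolution an unforced solution on $\R^d\times[0,1]$, weakly continuous in time and vanishing at $t=0,1$, with $\frac12|u|^2=\mathbf 1_{B\times(0,1)}$ and $p=-\frac1d|u|^2$. Extend it by zero to $\R^d\times(0,2)$. The pressure is a multiple of the indicator function of a cylinder, so it has bilateral traces. The energy flux equals $(1-\frac2d)u$, which is divergence free. Hence $D$ is the restriction of $\Hd$ to $B\times\{1\}$.
\end{remark}

\end{document}
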